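# Every Kinna–Wagner degree occurs in a Cohen extension, with optimal dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hierarchy of injective and surjective Kinna–Wagner principles is strict at every ordinal. Every position in the hierarchy is realized between a given model of ZFC and its extension by one Cohen real. We also determine exactly how much dependent choice such models can satisfy. In particular, a Cohen real extension contains a model of ZF + DC in which all Kinna–Wagner principles fail. With a Cohen subset of $\lambda=\lambda^{<\lambda}$, the same holds for $\mathsf{DC}_\lambda$.

## 1. Introduction

Let $\mathcal P^\alpha(\eta)$ be the $\alpha$-th iterated power set of $\eta$, with unions at limit stages. Write $Z\le^*W$ if there is a partial function from $W$ onto $Z$.

- $\mathsf{KWP}_\alpha$ says that every set injects into $\mathcal P^\alpha(\eta)$ for some ordinal $\eta$.
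- $\mathsf{KWP}^*_\alpha$ says that every set $Z$ satisfies $Z\le^*\mathcal P^\alpha(\eta)$ for some $\eta$.

The two principles are equivalent when $\alpha$ is not a successor [8]. They form a well-ordered chain
$$\mathsf{AC}=\mathsf{KWP}_0\Rightarrow\mathsf{KWP}_1\Rightarrow\mathsf{KWP}^*_1\Rightarrow\mathsf{KWP}_2\Rightarrow\cdots\Rightarrow\mathsf{KWP}_\omega\Rightarrow\mathsf{KWP}_{\omega+1}\Rightarrow\mathsf{KWP}^*_{\omega+1}\Rightarrow\cdots$$
The *degree* of a model of ZF records the first principle in this chain that holds in it. So a degree is $0$, $\alpha+1$, $(\alpha+1)^*$, a limit ordinal, or $\infty$ if none of the principles holds.

### Previous results

Monro [10] separated the finite levels. Karagila [7] recast Monro's construction as an iteration of symmetric extensions and reached degree $\omega$. He pointed out an obstacle at $\omega_1$, and noted that $\mathsf{KWP}_{\alpha+1}\nRightarrow\mathsf{KWP}_\alpha$ had not been proved for all $\alpha$. Shani [13] proved it for all countable $\alpha$.

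The Bristol model [6] has degree $\infty$ and lies between $L$ and a Cohen real extension of $L$. Hayut and Shani [3] obtained such a model over every ground model. The stages of both constructions have arbitrarily large degrees. Karagila [6] asked whether the Bristol construction can be modified to give $\mathsf{DC}_\kappa$.

Karagila and Schilhan [8] introduced the starred principles, following a suggestion of Glazer. They observed that a model of Monro [11] has degree $1^*$. In [9] they extended the iteration theory of [7] to general supports. Pincus [12] combined higher dependent choice with the ordering principle and $\neg\mathsf{AC}$; see also Holy and Schilhan [4].

### New results

Throughout, $V\models\mathsf{ZFC}$, $\lambda$ is an infinite cardinal with $\lambda^{<\lambda}=\lambda$, and $g$ is $V$-generic for $\mathrm{Add}(\lambda,1)$. This forcing preserves cofinalities. For $\lambda=\omega$ it adds one Cohen real, and the hypothesis on $\lambda$ is automatic. An *intermediate model* is a transitive class $N\models\mathsf{ZF}$ of $V[g]$ with $V\subseteq N$.

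**Theorem A.** *For every degree $d$ there is an intermediate model $N$ of degree exactly $d$ with the following property.*

1. *If $d$ is a limit ordinal of cofinality at most $\lambda$, then $N\models\mathsf{DC}_\kappa$ for all infinite $\kappa<\operatorname{cf}d$.*
2. *In every other case, including $d=\infty$, $N\models\mathsf{DC}_\lambda$.*

For $d\neq\infty$ the model has the form $V(Y)$ for a set $Y$, so it is a symmetric extension of $V$ (see [1] and [8, §5]). Both clauses are optimal for every $d\ne0$.

**Theorem B.**

1. (ZF) *If $\delta$ is a limit ordinal and $\mathsf{KWP}_\delta$ and $\mathsf{AC}_{\operatorname{cf}\delta}$ hold, then $\mathsf{KWP}_\beta$ holds for some $\beta<\delta$.*
2. *Every intermediate model of $\mathsf{DC}_{\lambda^+}$ satisfies $\mathsf{AC}$.*

These theorems have three consequences.

- No implication in the chain reverses, at any ordinal.
- A Cohen real extension of any model of ZFC has an intermediate model of DC with degree $\infty$, but none with $\mathsf{DC}_{\omega_1}$. A Cohen subset of a larger $\lambda$ gives $\mathsf{DC}_\lambda$.
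- Take $V=L$ and let $\lambda$ vary. The degrees realized together with $\mathsf{DC}_\kappa$ are exactly those that are not limit ordinals of cofinality at most $\kappa$.

### Method and credits

We replace the iteration by a single forcing whose conditions are small structures of arbitrary height (§§3–5). We then build in ZFC one explicit class structure that imitates the generic ones (§6).

Generic subsets at successor levels come from Monro. Branches of a tree at limit levels come from Shani and from Hayut–Shani. Hayut and Shani also represent a node by a whole family of generic sets, as we do. Our "keys" adapt Pincus's idea of making each small set definable from a single point. We also use a continuity lemma in the style of Halpern–Lévy [2], Hausdorff's independent families, and almost disjoint coding as in the Bristol model. The arguments for Theorem B are short and may be folklore.

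## 2. Preliminaries and the proof of Theorem B

$\mathsf{AC}_\kappa$ is choice for families indexed by $\kappa$. $\mathsf{DC}_\kappa$ says: if every $s\in Z^{<\kappa}$ is $R$-related to some element of $Z$, then some $u\in Z^\kappa$ satisfies $(u\restriction\xi)\,R\,u(\xi)$ for all $\xi<\kappa$. It implies $\mathsf{AC}_\kappa$. It holds in any inner model that is closed under $\kappa$-sequences in a model of ZFC.

$V(Y)$ is the least transitive model of ZF containing $V\cup\{Y\}$. Each of its elements is definable in it from $Y$, an element of $V$, and finitely many elements of the transitive closure of $Y$ (see [3, §2]). The symbol $V_\xi$ always refers to the ground model.

**Coding.** Work in ZF and let $\eta$ be an infinite well-ordered cardinal. The sets $\mathcal P^\beta(\eta)$ are transitive and increasing, and $\beta\subseteq\mathcal P^\beta(\eta)$. They carry injective pairing functions, defined uniformly in $\beta$. Use Gödel pairing at $0$ and ordinary ordered pairs at limits. At successors use
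$$(x,y)\mapsto\{\langle0,u\rangle:u\in x\}\cup\{\langle1,u\rangle:u\in y\},$$
where $\langle\cdot,\cdot\rangle$ is the previous pairing. This gives uniform injective codings of:

- finite sequences from $\mathcal P^\beta(\eta)$, by elements of $\mathcal P^\beta(\eta)$;
- families of elements of $\mathcal P^{\beta+1}(\eta)$ indexed by a subset of $\mathcal P^\beta(\eta)$, by elements of $\mathcal P^{\beta+1}(\eta)$;
- finite subsets of $\mathcal P^{\beta+1}(\eta)$, by elements of $\mathcal P^{\beta+1}(\eta)$.

For the last item, a finite family of subsets of $W$ is determined by the set of pairs $(w,\sigma)$ such that $w\in W^{<\omega}$ and $\sigma$ is the membership pattern on $w$ of some member of the family. We also use that $Z\le^*W$ yields an injection $\mathcal P(Z)\to\mathcal P(W)$.

**Proof of Theorem B(1).** Suppose that $\mathsf{KWP}_\beta$ fails for all $\beta<\delta$. Then so does $\mathsf{KWP}^*_\beta$. Hence a large enough rank-initial segment $Z$ of the universe satisfies $Z\not\le^*\mathcal P^\beta(\eta)$ for all $\beta<\delta$ and all $\eta$.

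Let $\langle\beta_i:i<\mu\rangle$ be cofinal in $\delta$, where $\mu=\operatorname{cf}\delta$. Let $\Phi$ be a partial function from $\mathcal P^\delta(\eta)$ onto $Z^\mu$. Each set
$$Z_i=\{\Phi(y)(i):y\in\mathcal P^{\beta_i}(\eta)\cap\operatorname{dom}\Phi\}$$
is a proper subset of $Z$. By $\mathsf{AC}_\mu$, choose $z_i\in Z\setminus Z_i$. Then $\langle z_i:i<\mu\rangle$ is not in the range of $\Phi$, a contradiction. ∎

**Proof of Theorem B(2).** Let $\mathbb B$ be the Boolean completion of $\mathrm{Add}(\lambda,1)$. It is $\lambda^+$-c.c. By projection, each complete subalgebra has a dense subset of size at most $\lambda$. For a set of ordinals $x=\dot x^g$ we have $V[x]=V[g\cap\mathbb B']$, where $\mathbb B'$ is completely generated by the Boolean values $\|\xi\in\dot x\|$ [5, 15.40–15.42]. So $V[x]=V[y]$ for some $y\subseteq\lambda$.

Let $N\models\mathsf{DC}_{\lambda^+}$ be intermediate. Suppose first that $\mathcal P(\lambda)^N\subseteq V[x]$ for some set of ordinals $x\in N$. Then $N$ and $V[x]$ have the same sets of ordinals, so $N=V[x]\models\mathsf{AC}$ by the Balcar–Vopěnka theorem [5, 13.28].

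Otherwise $\mathsf{DC}_{\lambda^+}$ gives subsets $y_\xi$ of $\lambda$, for $\xi<\lambda^+$, with $y_\xi\notin V[\langle y_\zeta:\zeta<\xi\rangle]$. The relation used here belongs to $N$, because for one large $\rho$ we have $V[s]\cap\mathcal P(\lambda)=L(V_\rho,s)\cap\mathcal P(\lambda)$ for all relevant $s$.

Fix a name for this sequence. Let $\mathbb B_\xi$ be completely generated by the values $\|i\in\dot y_\zeta\|$ for $\zeta<\xi$ and $i<\lambda$. By the chain condition, $\bigcup_\xi\mathbb B_\xi$ is complete. It has a dense subset of size at most $\lambda$, so it equals some $\mathbb B_\xi$. This contradicts the choice of $y_\xi$. ∎

## 3. Frames

This section takes place in $V$. We consider structures with two sorts of points, *nodes* and *markers*. Each point has an ordinal *level*.

- The nodes are partially ordered. The predecessors of a node $t$ of level $\beta$ form an increasing chain $\langle t|\gamma:\gamma<\beta\rangle$, where $t|\gamma$ has level $\gamma$. Put $t|\beta=t$. Nodes of level $0$ are *roots*.
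- Each marker has a successor level and an *owner*, which is a node of the same level.
- There is a set of *edges*. Each edge joins a node of some level $\beta$ to a marker of level $\beta+1$. Edges are otherwise unconstrained.

A *branch* is a downward closed chain of nodes of limit order type. The structure is *complete* if each branch is the set of predecessors of exactly one node.

A subset is *closed* if it contains the owners of its markers, the predecessors of its nodes, and every node of limit level all of whose predecessors it contains. Intersections and finite unions of closed sets are closed. The closure $\operatorname{cl}F$ is obtained by first adding owners and predecessors, and then adding limit nodes once. We say that $F$ *generates* $\operatorname{cl}F$.

A *frame* is a complete structure generated by at most $\lambda$ points.

**Lemma 3.1.** *A frame has at most $\lambda$ markers, at most $\lambda$ nodes on each non-limit level, and at most $2^\lambda$ nodes on each limit level. Its closed subsets are frames.*

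*Proof.* Every marker is a generator. Let $F$ consist of the generating nodes and the owners of the markers, and write ${\downarrow}u=\{s:s\le u\}$. Each node of non-limit level lies in ${\downarrow}u$ for some $u\in F$. This gives the first two bounds.

Suppose that $t$ has limit level and lies in no such ${\downarrow}u$. Given $s<t$, choose $u\in F$ with $s\le u$. Choose $s'<t$ with $s'\not\le u$, and $u'\in F$ with $s'\le u'$. Then $s\in{\downarrow}u\cap{\downarrow}u'\subseteq{\downarrow}s'$. So the set of predecessors of $t$ is a union of sets ${\downarrow}u\cap{\downarrow}u'$ with $u,u'\in F$. There are at most $2^\lambda$ such unions.

A closed subset $B$ is complete. Each nonempty $B\cap{\downarrow}u$, for $u\in F$, has a maximum. These maxima and the markers of $B$ generate $B$. ∎

Fix an ordinal $\alpha$. A set of points is *low* if it is empty or its levels are all at most some $\beta<\alpha$. A point is *proper* if it is not a node of successor level. We define three classes.

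**The class $\mathcal K^{\rm lim}_\alpha$**, for limit $\alpha$, consists of the low frames.

**The class $\mathcal K^{\rm sur}_\alpha$** consists of the frames with levels at most $\alpha$, equipped with an equivalence relation $\sim$ on the nodes of level $\alpha$.

**The class $\mathcal K^{\rm inj}_\alpha$** consists of frames $C$ with levels at most $\alpha$, equipped with a set $A$ of proper points of level $\alpha$, called *keys*, and a function $f:A\times\lambda\to C$. Put $C_k=\operatorname{cl}\{f(k,i):i<\lambda\}$. Call a set *tame* if it is the union of a low closed set and finitely many sets $C_k$. We require:

- **(K1)** $k\in C_k$. If $k'\in A\cap C_k$, then $C_{k'}\subseteq C_k$. The relation $k'\prec k$, meaning $k'\in A\cap C_k$ and $k'\neq k$, is well-founded.
- **(K2)** $C_k\cap C_{k'}$ is tame for all keys $k,k'$.
- **(K3)** $C$ is tame.

Let $\mathcal K$ be one of these classes. A *subframe* $B\le C$ is a closed subset in the first two cases and a tame subset in the third, with the induced structure. Subframes belong to $\mathcal K$, and every low closed subset is a subframe. Subframes are closed under finite unions and intersections, by (K2) in the third case. If $B'\le C$ and $B\subseteq B'$, then $B\le C$ if and only if $B\le B'$.

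**Lemma 3.2.**

(a) *Suppose that $C,C'\in\mathcal K$ and that $B=C\cap C'$ is a common subframe. Take the union of the two structures, with the generated equivalence relation in the case of $\mathcal K^{\rm sur}_\alpha$. Add any edges between $C\setminus B$ and $C'\setminus B$. The result is in $\mathcal K$ and has $C$ and $C'$ as subframes.*

(b) *Let $E$ be a frame with levels at most $\alpha$, which is low if $\mathcal K=\mathcal K^{\rm lim}_\alpha$. Let $\mathcal C$ be a $\le$-chain in $\mathcal K$ whose members are closed subsets of $E$. Then some $E'\in\mathcal K$ contains $E$ as a closed subset and has every member of $\mathcal C$ as a subframe.*

(c) *Every increasing chain in $\mathcal K$ of length less than $\lambda^+$ has an upper bound, provided in the case of $\mathcal K^{\rm lim}_\alpha$ that its union is low.*

*Proof.* (a) Every branch of the union lies in $C$ or in $C'$. If it lies in both, its top node lies in $B$. So the union is a frame in which $C$ and $C'$ are closed. The generated equivalence relation restricts to the given ones, since these agree on $B$. For keys $k\in C$ and $k'\in C'$, the set $C_k\cap C'_{k'}=(C_k\cap B)\cap(C'_{k'}\cap B)$ is a subframe of $B$. This gives (K2). Conditions (K1) and (K3) are immediate.

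(b) For $\mathcal K^{\rm lim}_\alpha$ take $E'=E$. For $\mathcal K^{\rm sur}_\alpha$ take the union of the equivalence relations, and make the remaining classes singletons. For $\mathcal K^{\rm inj}_\alpha$ keep the keys and functions of the chain, and add one new key $k$ whose closure is disjoint from $E$. Let $f(k,\cdot)$ list $k$ and a generating set of $E$. Then $E'_k=E'$, and (K1)–(K3) follow.

(c) Take the union of the chain, and put a new node on top of each branch that lacks one. The new nodes are maximal, so they create no new branches. The result is a frame. The members of the chain are complete, hence closed in it. Apply (b). ∎

## 4. The generic model

Fix $\mathcal K$. A *condition on* a set of points $C$ is a partial function $p\in V$ from $\{\text{roots of }C\}\times\lambda$ to $2$, of size less than $\lambda$. We write $p\restriction B$ for its restriction to the roots in $B$, and $ep$ for its transport by an isomorphism $e$.

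A *system* is a pair $(\mathcal S,c)$, possibly in an outer model, such that:

- $\mathcal S$ is a nonempty set of members of $\mathcal K$, directed under $\le$ and closed under subframes;
- $c:\{\text{roots of }X\}\times\lambda\to2$, where $X=\bigcup\mathcal S$.

The members of $\mathcal S$ are called *supports*. They are closed under finite unions and intersections. An *embedding* of $C\in\mathcal K$ is an isomorphism $e\in V$ from $C$ onto a support. It *obeys* $p$ if $ep\subseteq c$.

A *tuple* is a sequence $\mathbf a\in V$, of length less than $\lambda^+$, that generates a support. This support is denoted $[\mathbf a]$. The *type* $\operatorname{tp}(\mathbf a)\in V$ is the isomorphism class of $([\mathbf a],\mathbf a)$, made into a set by Scott's trick in $V$.

For $x\in X$ define by recursion $\hat x=(\text{level of }x,\ \text{sort of }x,\ \text{content of }x)$, where the content is given by the table.

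| $x$ | content of $x$ |
|---|---|
| root | $\{\xi:c(x,\xi)=1\}$ |
| marker | $\{\hat s:s\text{ is joined to }x\}$ |
| node of successor level | $\{\hat r:x\text{ owns }r\}$ |
| node of limit level | $\{\hat s:s<x\}$ |

Apply hats to tuples entrywise, and put
$$Y(\mathcal S,c)=\{(\operatorname{tp}(\mathbf a),\hat{\mathbf a}):\mathbf a\text{ is a tuple}\}.$$

Let $\chi>\lambda$ be a regular cardinal above the sizes of all members of $\mathcal K$. Let $\mathbb Q$ consist of the pairs $(C,p)$, where $C\in\mathcal K$ has underlying set contained in $\chi$ and $p$ is a condition on $C$. The pair $(C',p')$ extends $(C,p)$ if $C\le C'$ and $p\subseteq p'$.

A $V$-generic $H\subseteq\mathbb Q$ gives a system: $\mathcal S$ is the set of first coordinates and $c$ is the union of the second coordinates. Until the end of §5, fix this system and put
$$Y=Y(\mathcal S,c),\qquad N=V(Y).$$

**Lemma 4.1 (Extension).** *Let $B\le C\in\mathcal K$, let $p$ be a condition on $C$, and let $T$ be a support. Every embedding $e$ of $B$ obeying $p\restriction B$ extends to an embedding of $C$ that obeys $p$ and sends $C\setminus B$ outside $T$.*

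*Proof.* Consider any $(S,q)\in\mathbb Q$ with $e[B],T\le S$ and $e(p\restriction B)\subseteq q$. Amalgamate $S$ over $e[B]$ with an otherwise disjoint copy of $C$, and add the copy of $p$ to $q$. The lemma follows by genericity. ∎

By Lemmas 3.2(b) and 4.1, every node of successor level owns a marker. Likewise, for any two markers of the same level there is a node joined to just one of them. Distinct roots have distinct contents by genericity. By induction on levels, $x\mapsto\hat x$ is therefore injective.

The structure of $X$, including $\sim$ or $(A,f)$, transfers to the hats. The transferred structure is definable from $Y$, since it can be read off from types.

**Lemma 4.2 (Continuity).** *Suppose that $N\models\varphi(Y,v,\hat{\mathbf a})$, where $v\in V$. Then there is a condition $p\subseteq c$ on $[\mathbf a]$ such that $N\models\varphi(Y,v,\widehat{e\mathbf a})$ for every embedding $e$ of $[\mathbf a]$ obeying $p$.*

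*Proof.* A permutation $\pi\in V$ of $\chi$ acts on $\mathbb Q$. The filters $H$ and $\pi H$ give the same $Y$. The hat of $\pi\mathbf a$ computed from $\pi H$ is the hat of $\mathbf a$ computed from $H$.

Let $S=[\mathbf a]$. Take $(C,q)\in H$ that forces the statement, with $S\le C$, and put $p=q\restriction S$. By Lemma 3.2(a), every extension of $(S,p)$ is compatible with $\pi(C,q)$ for some $\pi$ fixing $S$ pointwise. So $(S,p)$ forces the statement.

Now extend $e$ to a permutation of $\chi$. Then $(e[S],ep)$ forces the statement about $e\mathbf a$, and this pair belongs to $H$. ∎

Say that $[\mathbf a]$ *supports* $z\in N$ if $z$ is definable in $N$ from $Y$, $\hat{\mathbf a}$ and an element of $V$.

If $[\mathbf b]\subseteq[\mathbf a]$, then $\hat{\mathbf b}$ is the unique $w$ with $(\operatorname{tp}(\mathbf a^\frown\mathbf b),\hat{\mathbf a}^\frown w)\in Y$. This is because an isomorphism that fixes generators is the identity. So the notion of support does not depend on the generating tuple, and it passes to larger supports. Each element of the transitive closure of $Y$ is supported, and hence so is each element of $N$.

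By reflection there is a class function $D$, definable in $N$ from $Y$, such that
$$[\mathbf a]\text{ supports }z\iff z=D(v,\hat{\mathbf a})\text{ for some }v\in V.$$
Here $v$ codes a formula, a ground model parameter, and a rank of $N$ in which to evaluate the formula.

**Lemma 4.3.** *Let $\kappa\le\lambda$ be an infinite cardinal, with $\kappa<\operatorname{cf}\alpha$ if $\mathcal K=\mathcal K^{\rm lim}_\alpha$. Then $N$ is closed under $\kappa$-sequences in $V[H]$. Hence $N\models\mathsf{DC}_\kappa$.*

*Proof.* Given $\langle z_i:i<\kappa\rangle$ with $z_i\in N$, choose in $V[H]$ a sequence $\sigma=\langle(v_i,\mathbf a_i):i<\kappa\rangle$ with $z_i=D(v_i,\hat{\mathbf a}_i)$. It suffices to show that $\sigma\in N$ and that one tuple $\mathbf b$ lists all entries of all the $\mathbf a_i$. For then $N$ computes $\langle\hat{\mathbf a}_i:i<\kappa\rangle$ from $\sigma$, $\mathbf b$ and $\hat{\mathbf b}$.

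Recall that any $\kappa$ members of a generic filter for a $\kappa^+$-closed forcing have a common extension in the filter. If $\kappa<\lambda$, then $\mathbb Q$ is $\kappa^+$-closed by Lemma 3.2(c). So $\sigma\in V$ and $\mathbf b$ exists.

If $\kappa=\lambda$, the poset of first coordinates is $\lambda^+$-closed. Moreover, $\mathbb Q$ is dense in the iteration of this poset with the forcing that adds a Cohen subset of $\lambda$ for each root. The second step is $\lambda^+$-c.c. So in $V[\mathcal S]$ there is a name for $\sigma$ consisting of $\lambda$ antichains, each of size at most $\lambda$, together with the values they decide.

By closure this name lies in $V$. It mentions at most $\lambda$ roots and tuples, so one tuple $\mathbf b$ lists all the points involved. The name can be evaluated in $N$ using $\mathbf b$ and $\hat{\mathbf b}$. ∎

## 5. Computing the degrees

Power sets in this section are computed in $N$.

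**Theorem 5.1.** *The degree of $N$ is $\alpha$ for $\mathcal K^{\rm lim}_\alpha$, it is $(\alpha+1)^*$ for $\mathcal K^{\rm sur}_\alpha$, and it is $\alpha+1$ for $\mathcal K^{\rm inj}_\alpha$.*

### Upper bounds by surjections

Let $Z_\beta$ be the set of hats of tuples with levels at most $\beta$. Let $Z_{\rm low}$ be the set of hats of low tuples.

**Lemma 5.2.** *For a large enough cardinal $\eta$, the following hold in $N$.*

(a) *The hats of the proper points of level $\alpha$ inject into $\mathcal P^{\alpha+1}(\eta)$.*

(b) *$Z_{\rm low}\le^*\mathcal P^\alpha(\eta)$.*

(c) *For $\mathcal K^{\rm sur}_\alpha$, we have $Z_\alpha\le^*\mathcal P^{\alpha+1}(\eta)$.*

*Proof.* By recursion in $N$ we define an injection $j_\beta$ from the hats of the proper points of level $\beta$ into $\mathcal P^{\beta+1}(\eta)$. We also define a partial surjection $s_\beta$ from $\mathcal P^{\beta+1}(\eta)$ onto the hats of the nodes of level $\beta$.

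Let $j_0(\hat t)$ be the content of $t$. For a marker $r$ and a node $t$ of limit level $\delta$, put
$$j_{\beta+1}(\hat r)=\{w:s_\beta(w)\text{ is in the content of }r\},\qquad j_\delta(\hat t)=\{(\gamma,w):\gamma<\delta,\ s_\gamma(w)=\widehat{t|\gamma}\}.$$
Let $s_\beta$ be $j_\beta^{-1}$, followed by the owner map if $\beta$ is a successor. This proves (a).

Let $\beta<\alpha$, or $\beta=\alpha$ in case (c), and let $\mathbf a$ have levels at most $\beta$. Give a marker to each entry of $\mathbf a$ that is a node of successor level. By Lemma 4.1 we obtain a tuple $\mathbf b$ of proper points, with levels at most $\beta$, such that $[\mathbf a]\subseteq[\mathbf b]$.

Then $\hat{\mathbf a}$ is determined by $\operatorname{tp}(\mathbf b^\frown\mathbf a)$ and $\hat{\mathbf b}$. The types range over a set of $V$, which we index by ordinals below $\eta$. The maps $j_\gamma$ code $\hat{\mathbf b}$ by an element of $\mathcal P^{\beta+1}(\eta)$. So $Z_\beta\le^*\mathcal P^{\beta+1}(\eta)$, uniformly in $\beta$. This gives (b) and (c); for $\alpha=0$, (b) is trivial. ∎

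Every set in $N$ is a partial image under $D$ of $V_\xi\times\{\hat{\mathbf a}:\mathbf a\text{ a tuple}\}$, for some $\xi$. Since $V_\xi$ is well-orderable, $\mathsf{KWP}^*_\alpha$ holds for $\mathcal K^{\rm lim}_\alpha$, and $\mathsf{KWP}^*_{\alpha+1}$ holds for $\mathcal K^{\rm sur}_\alpha$.

### Lower bounds

**Lemma 5.3.** *For $\beta\le\alpha$ and every ordinal $\eta$, each element of $\mathcal P^\beta(\eta)$ has a support whose levels are all below $\beta$. This support can be taken to be low.*

*Proof.* We use induction on $\beta$. Ordinals have empty support, and limit stages are immediate.

For the successor step, let $\beta<\alpha$ and $z=D(v,\hat{\mathbf a})\subseteq\mathcal P^\beta(\eta)$. Put $S=[\mathbf a]$, and let $T=[\mathbf t]$ be the low support consisting of the points of $S$ of level at most $\beta$. We claim that
$$z=D(v,\widehat{e\mathbf a})\cap\mathcal P^\beta(\eta)\tag{1}$$
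for every embedding $e$ of $S$ that fixes $T$ pointwise.

Let $y\in\mathcal P^\beta(\eta)$. By induction $y=D(u,\hat{\mathbf b})$, where $B=[\mathbf b]$ has levels below $\beta$. Both $S$ and $e[S]$ meet the levels up to $\beta$ in exactly $T$. An edge with one end in $B$ has its other end at level at most $\beta$. Since $S$ is also a subframe, no relation of the structure connects $B\setminus S$ with $S\setminus T$. The same holds with $e[S]$ in place of $S$.

Hence $e\cup\mathrm{id}_B$ is an embedding of $S\cup B$. It fixes all roots, so it obeys every condition on $S\cup B$ contained in $c$. Apply Lemma 4.2 to the statement $D(u,\hat{\mathbf b})\in D(v,\hat{\mathbf a})$ or to its negation. We get $y\in z\iff y\in D(v,\widehat{e\mathbf a})$, which proves (1).

The sequences $\widehat{e\mathbf a}$ in (1) are exactly the $w$ with $(\operatorname{tp}(\mathbf t^\frown\mathbf a),\hat{\mathbf t}^\frown w)\in Y$. So $T$ supports $z$. ∎

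**Lemma 5.4.** *Let $\beta\le\alpha$, with $\beta<\alpha$ for $\mathcal K^{\rm lim}_\alpha$. Let $\hat X_\beta$ be the set of hats of nodes of level $\beta$. Then in $N$ we have $\hat X_\beta\not\le^*\mathcal P^\beta(\eta)$ for every $\eta$.*

*Proof.* Suppose that $\Phi$ is such a partial surjection, with support $S$. By Lemmas 3.2(b) and 4.1 there is a node $x\notin S$ of level $\beta$. Write $\hat x=\Phi(y)$, and let $B$ be a support of $y$ with levels below $\beta$. Then $T=S\cup B$ supports $\hat x$, but $x\notin T$.

Take a support $C\supseteq T\cup\{x\}$. By Lemma 4.2 there is a condition $p\subseteq c$ on $C$ such that $\widehat{e(x)}=\hat x$ for every embedding $e$ of $C$ that fixes $T$ pointwise and obeys $p$. Lemma 4.1 gives such an $e$ with $e(x)\notin C$. This contradicts the injectivity of hats. ∎

This completes the case of $\mathcal K^{\rm lim}_\alpha$. It also shows that $\mathsf{KWP}^*_\alpha$ fails for $\mathcal K^{\rm inj}_\alpha$.

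**Lemma 5.5.** *For $\mathcal K^{\rm sur}_\alpha$, the principle $\mathsf{KWP}_{\alpha+1}$ fails in $N$.*

*Proof.* Suppose that $\Phi:\hat X_\alpha/{\sim}\to\mathcal P^{\alpha+1}(\eta)$ is injective, with support $S$. Write $\Phi(t)$ for its value at the class of $\hat t$. By Lemma 4.1, choose nodes $t,t'$ of level $\alpha$ that are inequivalent to each other and to all nodes of $S$.

Let $y\in\Phi(t)$, and let $B$ be a low support of $y$. Put
$$T=S\cup B,\qquad C=T\cup\operatorname{cl}\{t\},\qquad C'=T\cup\operatorname{cl}\{t'\}.$$
By Lemma 4.2 there is $p\subseteq c$ on $C$ such that $y\in\Phi(e(t))$ for every embedding $e$ of $C$ that fixes $T$ pointwise and obeys $p$.

Amalgamate $C'$ over $T$ with a copy of $C$. The classes of $t'$ and of the copy of $t$ are singletons. Merge these two classes; both sides remain subframes. Lemma 4.1, applied over $C'$, now gives an $e$ as above with $e(t)\sim t'$. So $y\in\Phi(t')$.

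By symmetry $\Phi(t)=\Phi(t')$, a contradiction. ∎

### The injective upper bound

It remains to prove $\mathsf{KWP}_{\alpha+1}$ for $\mathcal K=\mathcal K^{\rm inj}_\alpha$. We fix this class for the rest of the section.

**Lemma 5.6.** *If $S_1$ and $S_2$ support $z$, then so does $S_0=S_1\cap S_2$.*

*Proof.* Choose tuples $\mathbf a_i$ generating $S_i$, such that $\mathbf a_1$ lists all roots of $S_1$. Write
$$z=D(v_1,\hat{\mathbf a}_1)=D(v_2,\hat{\mathbf a}_2).$$
Let $p$ be the condition on $S_1\cup S_2$ given by Lemma 4.2 for the second equality. Call an embedding $e$ of $S_1$ *good* if it fixes $S_0$ pointwise and obeys $p\restriction S_1$. Put $z_e=D(v_1,\widehat{e\mathbf a_1})$.

Suppose first that $e,e'$ are good and that their images meet only in $S_0$. Amalgamate $T=e[S_1]\cup e'[S_1]$ over $S_0$ with a copy $\iota[S_2]$ of $S_2$. Choose the additional edges so that both $e\cup\iota$ and $e'\cup\iota$ are isomorphisms from $S_1\cup S_2$ onto subframes. This is possible because the two demands concern disjoint sets of pairs.

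By Lemma 4.1, applied over $T$, we may assume that the amalgam is a support and that $\iota$ obeys $p\restriction S_2$. Then $e\cup\iota$ and $e'\cup\iota$ both obey $p$. Hence
$$z_e=D(v_2,\widehat{\iota\mathbf a_2})=z_{e'}.$$

Now let $e$ be any good embedding. Lemma 4.1 gives a good $e'$ whose image meets $S_1\cup e[S_1]$ only in $S_0$. So $z_e=z_{e'}=z_{\rm id}=z$.

The set $\{\widehat{e\mathbf a_1}:e\text{ good}\}$ is definable from $Y$, $\hat{\mathbf a}_0$ and the ground model objects $\operatorname{tp}(\mathbf a_0^\frown\mathbf a_1)$, $\mathbf a_1$ and $p$. Therefore so is $z$. ∎

For a support $S$, the set $A\cap S$ is the $\preceq$-downward closure of a unique finite antichain $F$. Assign to $A\cap S$ the natural (Hessenberg) sum of the ordinals $\omega^{\operatorname{rank}_\prec(k)}$ for $k\in F$.

This ordinal strictly decreases when $A\cap S$ does. Indeed, let $F'$ generate a strictly smaller set. Then $F\setminus F'$ is nonempty, and every element of $F'\setminus F$ lies strictly below an element of $F\setminus F'$.

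So among the supports $S$ of a given $z$ there is one with $A\cap S$ minimal. By Lemma 5.6 this minimal set is the least one. Let $F(z)$ be the finite antichain that generates it.

For a finite sequence $\sigma$ of keys, let $\mathbf a_\sigma$ be the concatenation of the tuples $\langle f(k,i):i<\lambda\rangle$ for $k$ in $\sigma$. The map $\hat\sigma\mapsto\hat{\mathbf a}_\sigma$ is in $N$. Given $Z\in N$ and $z\in Z$, put
$$W(z,\sigma)=\{(v,w)\in V_\xi\times Z_{\rm low}:z=D(v,\hat{\mathbf a}_\sigma{}^\frown w)\}.$$
By Replacement in $V[H]$, we can choose $\xi$ so large that, for all $z\in Z$ and all $\sigma$, this set is nonempty exactly when $z$ is supported by the union of $[\mathbf a_\sigma]$ with a low support.

Then $N$ can recognize the set of hats of $F(z)$. It is the antichain with the least downward closure among those whose enumerations $\sigma$ satisfy $W(z,\sigma)\ne\emptyset$. Hence the map
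$$z\longmapsto\{(\hat\sigma,W(z,\sigma)):\sigma\text{ enumerates }F(z)\text{ without repetition}\}$$
belongs to $N$. It is injective, because any one of these pairs determines $z$.

Its values are finite subsets of $\hat A^{<\omega}\times\mathcal P(V_\xi\times Z_{\rm low})$. By Lemma 5.2(a),(b) and the codings of §2, these finite subsets inject into $\mathcal P^{\alpha+1}(\eta)$ for large $\eta$. So $\mathsf{KWP}_{\alpha+1}$ holds, and Theorem 5.1 is proved. ∎

## 6. Finding the models inside $V[g]$

### Rich systems

Call a system $(\mathcal S,c)$, with $\mathcal S\in V$ and $c\in V[g]$, *rich* if the following hold.

- **(R1)** For each support $S$, the function $c\restriction S$ is $V$-generic for the poset of conditions on $S$.
- **(R2)** If $S$ is a support, $S\le C\in\mathcal K$, and $p$ is a condition on $C\setminus S$, then some embedding of $C$ fixes $S$ pointwise and obeys $p$.

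**Lemma 6.1.** *If $(\mathcal S,c)$ is rich, then in a generic extension of $V[g]$ there is a $V$-generic $H\subseteq\mathbb Q$ whose system gives the same set $Y$. Hence Theorem 5.1, Lemma 5.4 and the dependent choice conclusion of Lemma 4.3 hold for the intermediate model $V(Y(\mathcal S,c))$.*

*Proof.* Force over $V[g]$ with the embeddings of those $C\in\mathcal K$ whose underlying set is contained in $\chi$. Here $e'$ extends $e$ if $\operatorname{dom}e\le\operatorname{dom}e'$ and $e\subseteq e'$. Let $G$ be generic, and define the filter
$$H=\{(\operatorname{dom}e,p):e\in G\text{ obeys }p\}.$$

Let $O\in V$ be dense in $\mathbb Q$, and let $e$ be an embedding with domain $C$. The set $\{q\restriction C:(C',q)\in O,\ C\le C'\}$ lies in $V$ and is dense among the conditions on $C$. By (R1), $e$ obeys one such $q\restriction C$. By (R2), $e$ extends to an embedding of $C'$ obeying $q$. So $H$ meets $O$, by the genericity of $G$.

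Since $\mathcal S$ is directed, each support is contained in the range of densely many $e$. So $\bigcup G$ is an isomorphism between the two systems, and its restriction to each support lies in $V$. It therefore matches tuples, types and hats. ∎

### An explicit structure

We define in $V$ a complete class structure $\mathbb X$ with points on all levels. Put $U_\beta=\mathcal P^\beta(\lambda)^V$. All codings below are defined uniformly in $\beta$, using §2 and one well-ordering of $V_{\lambda+\omega}$. So no global choice is needed.

**Nodes.** A *block* is a quadruple $b=(n,m,\langle h_i:i<\lambda\rangle,q_b)$. Here $n,m,h_i\subseteq\lambda$, and $q_b$ is a partial function from $\lambda\times\lambda$ to $2$ of size less than $\lambda$. There are $2^\lambda$ blocks.

- A *label of level $0$* is a pair $(b,i)$ with $b$ a block and $i<\lambda$. It has *name* $n$, *serial number* $m$ and *entry* $h_i$.
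- A *label of successor level $\gamma$* is a quadruple $(n,m,h,M)$ of subsets of $U_\gamma$. These are its *name*, *serial number*, *entry* and *message*.

A node of level $\beta$ is a function that assigns a label of level $\gamma$ to each non-limit $\gamma\le\beta$. Nodes are ordered by inclusion. The nodes of level $\beta$ inject into $U_{\beta+1}$. A node of non-limit level takes its name, serial number, entry and message from its last label.

**Values.** Fix a set $I\subseteq U_2$ with a well-ordering of type $(2^\lambda)^+$. We give each node $t$ of level $\beta$ a value $\operatorname{val}(t)\subseteq U_\beta$.

If $\beta$ is not a limit, the value is the entry of $t$. If $\beta$ is a limit, let $M_t$ consist of the sets that belong to the message of $t|\gamma$ for all large enough successors $\gamma<\beta$. The value is then $\{y:(i,y)\in M_t\}$, for the least $i\in I$ that makes this set nonempty.

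If the result is empty or undefined, we use $\{0\}$ instead. So values are always nonempty.

**Markers.** A marker of level $\beta+1$ is a quadruple $r=(t,n,m,\varphi_r)$. The owner $t$ is a node of level $\beta+1$. The name $n$ and serial number $m$ are subsets of $U_{\beta+1}$. Finally, $\varphi_r$ is a partial function from the nodes of level $\beta$ to $2$, whose domain is contained in the closure of at most $\lambda$ nodes. These markers are coded injectively by sets $r^\circ\subseteq U_{\beta+1}$.

**Edges.** A *test of level $\beta$* is a pair $(\langle y_j:j<\lambda\rangle,\mathcal J)$, where $y_j\in U_{\beta+1}$, $\mathcal J\subseteq\mathcal P(\lambda)$ and $|\mathcal J|\le\lambda$. We code tests injectively by nonempty subsets of $U_\beta$. A marker $r$ of level $\beta+1$ *passes* the test if $\{j:y_j\in r^\circ\}\in\mathcal J$.

Given at most $\lambda$ markers of level $\beta+1$, we can choose the $y_j$ to separate their codes. So for any subset of these markers, there is a test that they pass and the remaining ones fail.

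A node $s$ of level $\beta$ is joined to a marker $r$ of level $\beta+1$ exactly when

- $\varphi_r(s)=1$, or
- $s\notin\operatorname{dom}\varphi_r$ and $\operatorname{val}(s)$ codes a test that $r$ passes.

Let $\mathcal T$ be the class of closed subsets of $\mathbb X$ that are generated by at most $\lambda$ points and whose roots involve only finitely many blocks. It is closed under finite unions and under passing to closed subsets.

**The Cohen sets.** Regard $g$ as a generic function $2^{<\lambda}\times\lambda\times\lambda\to2$. In $V$, choose distinct functions $x_b:\lambda\to2$ for the blocks $b$. Identify each root with its label, and put
$$c((b,i),\xi)=\begin{cases}q_b(i,\xi)&\text{if this is defined,}\\ g(x_b\restriction\max(i,\xi),\,i,\,\xi)&\text{otherwise.}\end{cases}$$

Given finitely many blocks, choose $\zeta<\lambda$ such that their sequences $x_b\restriction\zeta$ are distinct and each $\operatorname{dom}q_b$ is contained in $\zeta\times\zeta$. On the coordinates of these blocks with $\max(i,\xi)\ge\zeta$, the function $c$ is $g$ composed with an injection from $V$. Fewer than $\lambda$ coordinates remain, and the restriction of $c$ to them lies in $V$. Hence (R1) holds for every $S\in\mathcal T$.

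**Lemma 6.2.** *Let $S\in\mathcal T$ be a closed subset of a frame $C$ with levels at most $\alpha$. Let $p$ be a condition on $C\setminus S$, and let $n\subseteq U_\alpha$. For each node $u\in C\setminus S$ of level $\alpha$, let a nonempty $h_u\subseteq U_\alpha$ be given. Then in $V$ there is an isomorphism $e$ from $C$ onto a member of $\mathcal T$ such that:*

1. *$e$ fixes $S$ pointwise and $ep\subseteq c$;*
2. *$\operatorname{val}(e(u))=h_u$ for each node $u\in C\setminus S$ of level $\alpha$;*
3. *each point of $e[C\setminus S]$ of non-limit level $\gamma$ has name $n\cap U_\gamma$.*

*Proof.* Call the points of $S$ *old* and those of $C\setminus S$ *new*. Let $S^+$ be the closure in $\mathbb X$ of $S$ together with the sets $\operatorname{dom}\varphi_r$ for all old markers $r$. By Lemma 3.1, $S^+$ is a frame.

*Required values.* Call a new node $u$ of level $\beta$ *active* if $\beta=\alpha$ or there is an old marker of level $\beta+1$. In the second case, let $h_u$ code a test that an old marker of level $\beta+1$ passes exactly when it is joined to $u$ in $C$. For inactive new nodes put $h_u=\{0\}$.

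By Lemma 3.1 there are at most $2^\lambda$ active nodes. Give them distinct indices $i(u)\in I$, so that nodes of lower level get smaller indices. For a new node $v$ put
$$M(v)=\{(i(u),y):u\text{ active},\ u\ge v,\ y\in h_u\}.$$

*Nodes.* Old nodes of non-limit level keep their last labels. List the new roots without repetition as $v_j$, with $j$ ranging over an initial segment of $\lambda$. Choose a block $b$ with name $n\cap U_0$, a serial number not used by any root of $S^+$, entries $h_{v_j}$ at the positions $j$, and $q_b(j,\xi)=p(v_j,\xi)$. Give $v_j$ the label $(b,j)$.

Give a new node $v$ of successor level $\gamma$ the label
$$(n\cap U_\gamma,\ m_v,\ h_v,\ M(v)\cap U_\gamma).$$
Choose the serial numbers $m_v$ on each level to be distinct, and unused by $S^+$ on that level. Lemma 3.1 leaves room for this.

For any node $u\in C$, let $e(u)$ be the function sending each non-limit $\gamma$, up to the level of $u$, to the label of $u|\gamma$. Distinct nodes of the same level differ at a non-limit level. So $e$ is injective and is an order isomorphism onto a downward closed set. It fixes the old nodes.

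Since $S$ is closed, the least new node at or below a new node $u$ has non-limit level. Its image lies outside $S^+$, and hence $e(u)\notin S^+$.

*The values are correct.* We check that $\operatorname{val}(e(u))=h_u$ for active $u$. This is clear at non-limit levels. Let $u$ have limit level $\delta$. Then $u|\gamma$ is new for all large enough $\gamma<\delta$. A node lies above all the $u|\gamma$ if and only if it lies at or above $u$. Therefore
$$M_{e(u)}=M(u)\cap U_\delta.$$
This set contains $\{i(u)\}\times h_u$, because $U_\delta$ is closed under ordered pairs. Every other index occurring in it belongs to a node of higher level, and so is larger than $i(u)$. Hence the value is $h_u$.

*Markers.* Fix the old markers. Send a new marker $r$ of level $\beta+1$ with owner $t$ to $(e(t),n\cap U_{\beta+1},m_r,\varphi)$. Here the serial numbers $m_r$ are distinct and unused by old markers. The function $\varphi$ is defined on the images of all nodes $s\in C$ of level $\beta$, and $\varphi(e(s))=1$ exactly when $s$ is joined to $r$.

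*Edges.* Edges at a new marker are correct by the choice of $\varphi$. Edges between old points are unchanged. If $r$ is an old marker and $u$ is a new node one level below it, then $e(u)\notin\operatorname{dom}\varphi_r$. So the edge is decided by the test coded by $h_u$, which gives the correct answer.

Finally, $e[C]$ is closed in $\mathbb X$ because $C$ is complete. It involves at most one block beyond those of $S$. So $e[C]\in\mathcal T$, and (1)–(3) hold by construction. ∎

### Rich systems for the three classes

In each case we use the restriction of the function $c$ defined above, so (R1) holds.

**The class $\mathcal K^{\rm lim}_\alpha$.** Take the low members of $\mathcal T$. Lemma 6.2 gives (R2).

**The class $\mathcal K^{\rm sur}_\alpha$.** Take the members of $\mathcal T$ with levels at most $\alpha$, and let $s\sim t$ mean $\operatorname{val}(s)=\operatorname{val}(t)$. For (R2), apply Lemma 6.2 with the following values. A new node equivalent to an old one gets the value of that old node. Each remaining class gets its own unused nonempty value. There are enough values, since a frame has fewer than $|U_{\alpha+1}|$ nodes on level $\alpha$.

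**The class $\mathcal K^{\rm inj}_\alpha$.** Work in $V$. A *keying* is a pair $(A,f)$, where $A$ is a set of proper points of $\mathbb X$ of level $\alpha$ and $f:A\times\lambda\to\mathbb X$. We require that each $X_k=\operatorname{cl}\{f(k,i):i<\lambda\}$ is a member of $\mathcal T$ with levels at most $\alpha$, and that (K1) and (K2) hold. Here *tame* means the union of finitely many $X_k$ and a low member of $\mathcal T$. The tame sets of a keying form a directed family in $\mathcal K^{\rm inj}_\alpha$ that is closed under subframes.

We build increasing keyings $(A_j,f_j)$ for $j<\omega$, starting with the empty one. A *task of round $j$* is a triple $\tau=(S,C,p)$ as in (R2), with $S$ tame for $(A_j,f_j)$, taken up to isomorphism over $S$.

By Lemma 3.1 we have $|C|\le|U_\alpha|$. There are at most $|U_{\alpha+1}|^\lambda=|U_{\alpha+1}|$ choices of $S$. So each round has at most $|U_{\alpha+1}|$ tasks. Splitting $U_{\alpha+1}$ in advance into $\omega$ pieces of full size, we can give all tasks of all rounds distinct names $n_\tau\subseteq U_\alpha$.

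Let $e_\tau$ be given by Lemma 6.2 for the underlying frames, with name $n_\tau$ and arbitrary values. Put $\Delta_\tau=e_\tau[C\setminus S]$.

*Claim. If $\tau\ne\tau'$, then $\Delta_\tau\cap\Delta_{\tau'}$ is low.*

If $\alpha$ is not a limit, points of level $\alpha$ in the two sets have different names. If $\alpha$ is a limit, choose $\gamma<\alpha$ with $n_\tau\cap U_\gamma\ne n_{\tau'}\cap U_\gamma$. Then the sets share no point of non-limit level above $\gamma$. A shared node of limit level above $\gamma$ would have all its sufficiently high predecessors in both sets, which is impossible. This proves the claim.

We maintain inductively that each tame set of round $j$ is covered by a low set and finitely many $\Delta_\tau$ from earlier rounds. By the claim,

$(\ast)$ for a task $\tau$ of round $j$, the set $\Delta_\tau$ has low intersection with every tame set of round $j$ and with every other $\Delta_{\tau'}$.

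To form $(A_{j+1},f_{j+1})$, add for each task $\tau=(S,C,p)$ of round $j$ the images of the keys of $C\setminus S$, and transport $f$ along $e_\tau$. Keys have level $\alpha$, so by $(\ast)$ there are no conflicts and no old tame set acquires a new key. For the same reason, $e_\tau$ is an isomorphism of $C$, with its keys, onto the new tame set $S\cup\Delta_\tau$. This gives (K1) and the covering property.

Condition (K2) is clear for two old keys, and for two new keys from the same task. In the remaining cases write
$$X_k\subseteq S\cup\Delta_\tau,\qquad X_{k'}\subseteq S'\cup\Delta_{\tau'},$$
where for an old key $k'$ we take $S'=X_{k'}$ and replace $\Delta_{\tau'}$ by $\emptyset$. The sets $X_k\cap S$ and $X_{k'}\cap S'$ are subframes of $S$ and $S'$. So they are tame in round $j$, and so is their intersection. By $(\ast)$, the closed set $X_k\cap X_{k'}$ exceeds this intersection only by a low set. Hence it is tame.

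The union of the keyings is a keying. Each of its tame sets is tame in some round, with the same structure. So its tame sets satisfy (R2).

### Proof of Theorem A

For $d=0$ take $N=V$. For every other $d\ne\infty$, apply Lemma 6.1 to the appropriate rich system. Theorem 5.1 gives the degree, and Lemma 4.3 gives dependent choice.

For $d=\infty$, let $N_\delta=V(Y_\delta)$ be the model obtained from the rich system for $\mathcal K^{\rm lim}_\delta$. These models are uniformly definable in $V[g]$, using the predicate $V$.

Let $\delta<\delta'$ be limit ordinals. A point of level below $\delta$ has the same hat in both systems. So $Y_\delta$ consists of the pairs in $Y_{\delta'}$ whose types have levels bounded below $\delta$. Hence $N_\delta\subseteq N_{\delta'}$. Put
$$N=\bigcup_\delta N_\delta.$$

For each $\zeta$, the increasing sequence $N_\delta\cap(V[g])_\zeta$ is eventually constant, by Replacement in $V[g]$. Thus $N$ is transitive, almost universal in $V[g]$, and closed under the Gödel operations. So $N\models\mathsf{ZF}$ [5, 13.9].

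Up to any given rank, $N$ agrees with $N_\delta$ for all large enough $\delta$. Taking $\operatorname{cf}\delta>\lambda$ shows that every instance of $\mathsf{DC}_\lambda$ holds in $N$. The same agreement, together with Lemma 5.4, shows that in $N$ we have $\hat X_\beta\not\le^*\mathcal P^\beta(\eta)$ for all $\beta$ and $\eta$. So $N$ has degree $\infty$. ∎
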